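\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\LL}{\mathbb L}
\newcommand{\XX}{\mathbb X}
\newcommand{\sol}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}
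\title[Young SDEs by a change of variables]
{A Change of Variables and the Martingale Problem for Young SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugini, Coghi, L\^e and Ling proved that the martingale problem for an SDE with
singular drift, nondegenerate Brownian noise and a Young term is well posed among
solutions obeying Krylov-type estimates. We give a short proof of their full
theorem which uses no Young PDE. An explicit series of mollifications yields a
change of variables that removes the Young term. What remains is an It\^o equation
with an $L_p$ drift, for which bounds on Gaussian densities suffice.
\end{abstract}
\maketitle

\section{Introduction}

Stochastic models often contain, next to a Brownian motion, a signal which is given
in advance and is too irregular to be differentiated. The observation path in
nonlinear filtering is a typical case \cite{CDFO}. Friz, Hocquet and L\^e
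\cite{FHL} developed a solution theory for such equations, in which uniqueness
rests on Lipschitz conditions. When the signal is a real path
$\gamma\in C^\beta([0,T])$ with $\beta>\frac12$, the equation reads
\begin{equation}\label{eq:sde}
 dX_t=b(t,X_t)\,dt+g(t,X_t)\,d\gamma_t+\sigma(t,X_t)\,dW_t,
\end{equation}
where $X$ and the Brownian motion $W$ take values in $\R^d$.

For $g=0$, nondegenerate noise gives uniqueness in law for far rougher coefficients
\cite{SV}. Bugini, Coghi, L\^e and Ling \cite{BCLL} recently obtained a result of
this kind for \eqref{eq:sde}. Their proof passes through the Kolmogorov equation,
which contains a Young differential. To solve and apply that equation they combine
a singular sewing lemma, maximal regularity in Besov spaces, multiplier and
commutator estimates, localization, and the method of continuity.

We prove the same theorem with none of these tools. We show that
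\emph{\eqref{eq:sde} is an ordinary It\^o equation written in other coordinates},
and we build the coordinates from $g$ and $\gamma$ by mollification and a Neumann
series.

\subsection{Notation}

Fix $T>0$, $p\in(d,\infty)$ and $\beta\in(\frac12,1)$, and put
\[
 \beta_0=\tfrac12\big(\beta+\tfrac12\big),\qquad \eta=\beta_0-\tfrac12,\qquad
 \nu=\tfrac14\big(1-\tfrac dp\big),\qquad
 \theta=\tfrac12+\min\big\{\nu,\tfrac\eta2\big\}.
\]
Functions are Borel and, unless another domain is indicated, defined on
$[0,T]\times\R^d$. A dot denotes a time derivative. We set
\[
 \LL=L^\infty([0,T];L_p(\R^d))\ \hookrightarrow\ \XX=L^{1/\nu}([0,T];L_p(\R^d)).
\]
If a finite measure $\mu$ satisfies $|\mu(f)|\le c\|f\|_\XX$ for $f\in C_c$, then
it has a density in the dual of $\XX$, so the bound holds for all $f\in\XX$. We
call this step \emph{extension by duality}.

Let $(\Delta_j)_{j\ge0}$ be the Littlewood--Paley blocks and
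$\|f\|_{B^k_{p,\infty}}=\sup_j2^{jk}\|\Delta_jf\|_p$. The Banach spaces
$\sol\hookrightarrow\sol^0$, called $\sol_{1,p}$ and $\sol^0_{1,p}$ in
\cite{BCLL}, have the norms
\begin{align*}
 \|\rho\|_{\sol}&=\sup_t\|\rho(t)\|_{W^{1,p}}
   +\sup_{r<t}\,(t-r)^{-1/2}\|\rho(t)-\rho(r)\|_{p},\\
 \|\rho\|_{\sol^0}&=\sup_t\|\rho(t)\|_{B^1_{p,\infty}}
   +\sup_{r<t}\,(t-r)^{-1/2}\|\rho(t)-\rho(r)\|_{B^0_{p,\infty}}.
\end{align*}
By Morrey's embedding $W^{1,p}\hookrightarrow C^{1-d/p}$, multiplication is
continuous on $\sol$. Every $\rho\in\sol^0$ is continuous, and if
$\|\rho\|_{\sol^0}\le1$, then
\begin{equation}\label{eq:shift}
 \|\rho\|_\infty+\|\rho\|_\LL\les1,\qquad
 \|\rho(t,\cdot+z)-\rho(r,\cdot)\|_p\les\big(|t-r|^{1/2}+|z|\big)^{1-\eta}.
\end{equation}
Indeed, Bernstein's inequality bounds $\|\Delta_j\rho\|_\infty$ by a multiple of
$2^{j(d/p-1)}$, and the $L_p$-norm of the $j$-th block of the difference by a
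multiple of $\min\{2^{-j},|t-r|^{1/2}+|z|\}$. Summing over $j$ gives
\eqref{eq:shift}. Besov spaces play no further role.

For a process $X$ we abbreviate $f(u,X_u)$ to $f(X)$, and we write
$\E_r=\E(\,\cdot\,|\cF_r)$. Filtrations are augmented when needed. As all processes
are continuous, this preserves the martingale properties and conditional bounds
below. The coordinate process on $C([0,T];\R^d)$ is $w$, and its filtration is
$(\cB_t)$. We put $a=\sigma\sigma^\top$ and
$\cL=\frac12a^{ij}\partial^2_{ij}+b\cdot\nabla$. The constants implied by $\les$
depend only on $d,p,\beta,T$, on $K,\alpha$ below, and on upper bounds for
$\|g\|_\sol$ and $\|\gamma\|_{C^{\beta_0}}$.

\subsection{Main result}

\begin{assumption}\label{ass}
We have $\gamma\in C^\beta([0,T])$ and, for some $K\ge1$ and $\alpha\in(0,1]$:
\begin{itemize}
\item[$(H^b)$] the function $h=(|b|-K)^+$ satisfies $\|h\|_\LL\le K$;
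\item[$(H^g)$] the components of $g$ belong to $\sol$;
\item[$(H^\sigma)$] $\sigma$ is continuous, $K^{-1}I\le a\le KI$, and
$|\sigma(t,x)-\sigma(t,y)|\le K|x-y|^\alpha$.
\end{itemize}
\end{assumption}

This assumption is in force throughout. It covers the drifts
$b\in L^\infty([0,T];L_q)$, $q\in[p,\infty]$, of \cite{BCLL}: take $K$ at least the
norm of $b$, and note that $h^p\le K^{p-q}|b|^q$ if $q<\infty$.

We recall the solution concepts of \cite[Section 4.1]{BCLL}. A \emph{smooth
approximation} of $\gamma$ is a sequence $\gamma^n\in C^\infty([0,T])$ which is
bounded in $C^\beta$ and converges to $\gamma$ uniformly, hence in $C^{\beta'}$ for
all $\beta'<\beta$. We say that $\int_s^\cdot\rho(X)\,d\gamma$ exists if
$\int_s^\cdot\rho(X)\,d\gamma^n$ converges to it, uniformly in probability, for
every smooth approximation.

\begin{definition}
Let $(s,y)\in[0,T)\times\R^d$. A \emph{weak solution} from $(s,y)$ is a continuous
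adapted process $X$ on a filtered space carrying an $(\cF_t)$-Brownian motion $W$
on $[s,T]$, such that $X=y$ on $[0,s]$, $\int_s^T|b(X)|\,du<\infty$ a.s.,
$\int_s^\cdot g(X)\,d\gamma$ exists, and \eqref{eq:sde} holds on $[s,T]$.

A \emph{martingale solution} from $(s,y)$ is a law on $C([0,T];\R^d)$ under which
$w=y$ on $[0,s]$, $\int_s^T|b(w)|\,du<\infty$ a.s., $\int_s^\cdot\rho(w)\,d\gamma$
exists for all $\rho\in\sol^0$, and
\[
 M^F_t=F(t,w_t)-F(s,y)-\int_s^t(\partial_tF+\cL F)(w)\,du
 -\int_s^t(g\cdot\nabla F)(w)\,d\gamma
\]
is a martingale for all $F\in C_c^\infty$.
\end{definition}

\begin{definition}
A continuous adapted process $X$ on $[s,T]$ has the \emph{Krylov--Young (KY)
property} if there are $\vartheta>\frac12$ and $C_{KY}<\infty$ such that
\begin{equation}\label{eq:KY}
 \E_r\Big(\int_r^t|f(X)|\,du+\Big|\int_r^t\rho(X)\,d\Upsilon\Big|\Big)
 \le C_{KY}(t-r)^\vartheta
 \big(\|f\|_\LL+\|\rho\|_{\sol^0}\|\Upsilon\|_{C^{\beta_0}}\big)
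\end{equation}
for all $s\le r\le t\le T$, $f\in\LL$, $\rho\in\sol^0$ and
$\Upsilon\in C^\infty([0,T])$. A law has this property if $w$ has it under that
law. By the \emph{uniform KY estimate} we mean \eqref{eq:KY} with
$\vartheta=\theta$, $C_{KY}\les1$, and $\XX$ in place of $\LL$.
\end{definition}

When $\gamma$ is smooth, a \emph{classical solution} is a weak solution, in the
usual sense, of the It\^o equation with drift $b+g\dot\gamma$. For such a solution
$d\gamma$ means $\dot\gamma\,du$.

\begin{theorem}[{\cite[Theorem 1.3]{BCLL}}]\label{thm:main}
Let Assumption \ref{ass} hold and let $(s,y)\in[0,T)\times\R^d$.
\begin{enumerate}[(i)]
\item Exactly one martingale solution $\bP^{s,y}$ from $(s,y)$ has the KY property.
It satisfies the uniform KY estimate.
\item Let $(\gamma^n)$ be a smooth approximation of $\gamma$, and let
$(b^n,\sigma^n)$ be either $(b,\sigma)$ or its mollification in space at scale
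$1/n$. Let $X^n$ be classical solutions from $(s,y)$ for
$(b^n,g,\gamma^n,\sigma^n)$. Then their laws $\bP^n$ converge weakly to
$\bP^{s,y}$.
\item Weak solutions from $(s,y)$ with the KY property exist, and each of them has
law $\bP^{s,y}$.
\item Under $\bP^{s,y}$, the process $(t,w_t)_{t\in[s,T]}$ is a time-homogeneous
Markov process.
\end{enumerate}
\end{theorem}

\begin{remark}
This includes the detailed versions \cite[Theorems 4.9, 4.11 and 4.13]{BCLL}. The
KY exponent obtained there is at most $\frac12+2\nu\eta\le\theta$, and the time
integrability required there of $f$ is at least $1/\nu$. The results of
\cite[Section 2]{BCLL} on Young PDEs are neither used nor reproved here.
\end{remark}

\subsection{Idea of the proof and organization}\leavevmode

\emph{Removing the Young term.} Split $\gamma$ into pieces $\zeta$ oscillating on
time scales $\ell^2$, and let $\bar\rho$ be the mollification of $\rho$ at the
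parabolic scale $\ell$. The product rule gives
\[
 \rho\,\dot\zeta=\partial_t(\bar\rho\,\zeta)
 +\big[(\rho-\bar\rho)\dot\zeta-\zeta\,\partial_t\bar\rho\big].
\]
The bracket and $\nabla^2(\bar\rho\,\zeta)$ both have size about $\ell^{2\beta-1}$
in $\LL$. This is summable over dyadic $\ell$ because $\beta>\frac12$. Hence
$\rho\,d\gamma$ is, up to a drift in $\LL$, the time differential of a
\emph{corrector} $V$ with $\nabla^2V\in\LL$. It\^o's formula for $V(X)$ creates a
new Young term, with integrand $g\cdot\nabla V$. That integrand is small if $V$
contains only fine scales, so a Neumann series cancels the Young term exactly
(Section \ref{sec:corr}).

\emph{The martingale problem.} Uniqueness, the Markov property and the first half
of \eqref{eq:KY} are inherited from the resulting It\^o equation. The second half
of \eqref{eq:KY} comes from It\^o's formula for the corrector (Section
\ref{sec:kry}). Existence then follows by compactness (Section \ref{sec:mp}).
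Appendix \ref{app} proves what we need about It\^o equations with singular drift.

\subsection{Literature discussion}

The theorem and the KY class are due to \cite{BCLL}, which to our knowledge
contains the only earlier proof. Lemma \ref{lem:young} and the compactness argument
in Section \ref{sec:ex} follow that paper in shortened form. For earlier It\^o
formulas of this kind see \cite{Fol,ZZ}. Weak existence for rough SDEs with
continuous $b,\sigma$ and a smoother field $g$ is treated in \cite{FHL,Hub}.

Removing a term by a change of variables is an old device. Zvonkin \cite{Zvo}
removes a drift by solving a parabolic equation, and Zhang and Zhao \cite{ZZ} do so
within a class defined by Krylov estimates. The method of Doss and Sussmann
\cite{Dos,Sus}, applied to rough SDEs in \cite{CDFO} and reviewed in \cite{DFP},
removes $g\,d\gamma$ by composing with its flow. It needs a flow that is several
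times differentiable, whereas our $g$ need not be Lipschitz. The point of the
present proof is that the transport equation of this flow has to be solved only up
to an error in $\LL$, and that $(H^g)$ suffices for this. The corrector is a
parabolic form of Bony's paraproduct \cite{Bon}, as in \cite{GIP1}. The splitting
of a Young integral into a paraproduct and a smoother remainder appears in
\cite{GIP2}. The appendix uses the method of Bass and Perkins \cite{BP}. See
\cite{Men,CM} for related results with time-dependent coefficients and integrable
drifts.

\section{Correctors for the Young term}\label{sec:corr}

\subsection{The corrector}

Extend functions constantly in time outside $[0,T]$. Fix a probability density
$\psi\in C_c^\infty(\R^{1+d})$, and let a superscript $(k)$ denote convolution with
$\psi_k(t,x)=2^{k(d+2)}\psi(4^kt,2^kx)$. Paths are regarded as functions which do
not depend on $x$. For $\rho\in\sol^0$, $\Upsilon\in C^{\beta_0}$ and $k\ge0$, put
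\[
 \zeta_k=\Upsilon^{(k+1)}-\Upsilon^{(k)},\qquad V_k=\rho^{(k)}\zeta_k,\qquad
 R_k=(\rho-\rho^{(k)})\dot\zeta_k-\zeta_k\,\partial_t\rho^{(k)}.
\]
Then $V_k\in C_b^\infty$ and $\partial_tV_k+R_k=\rho\,\dot\zeta_k$, so that
\begin{equation}\label{eq:tele}
 \sum_{m\le k<N}(\partial_tV_k+R_k)
 =\rho\,\dot\Upsilon^{(N)}-\rho\,\dot\Upsilon^{(m)}.
\end{equation}
Define the bilinear maps $V^m(\rho,\Upsilon)=\sum_{k\ge m}V_k$ and
$R^m(\rho,\Upsilon)=\sum_{k\ge m}R_k$.

\begin{lemma}\label{lem:corr}
Let $\|\rho\|_{\sol^0}\le1$ and $\|\Upsilon\|_{C^{\beta_0}}\le1$. Then the series
converge absolutely in the norms below, and for all $m\ge0$,
\[
 \|V^m\|_\infty\les4^{-m\beta_0},\qquad
 \|\nabla V^m\|_\sol+\|R^m\|_\LL\les2^{-m\eta}.
\]
\end{lemma}

\begin{proof}
The derivatives of $\psi_k$ have integral zero. Hence \eqref{eq:shift} and
$2\beta_0=1+2\eta$ give, for $1\le i+j\le2$,
\begin{equation}\label{eq:moll}
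\begin{aligned}
 \|\rho-\rho^{(k)}\|_\LL&\les2^{-k(1-\eta)},&\qquad
 \|\partial_t^i\nabla^j\rho^{(k)}\|_\LL&\les2^{k(2i+j-1+\eta)},\\
 \|\zeta_k\|_\infty&\les2^{-k(1+2\eta)},&
 \|\dot\zeta_k\|_\infty+\|\dot\Upsilon^{(k)}\|_\infty&\les2^{k(1-2\eta)}.
\end{aligned}
\end{equation}
Since $\rho$ is bounded, $\|V_k\|_\infty\les4^{-k\beta_0}$. Multiplying the bounds
in \eqref{eq:moll}, we also get
\[
 \|R_k\|_\LL+\|\nabla^2V_k\|_\LL+2^k\|\nabla V_k\|_\LL
 +2^{-k}\|\partial_t\nabla V_k\|_\LL\les2^{-k\eta}.
\]
The last two terms show that
\[
 \|\nabla V_k(t)-\nabla V_k(r)\|_p\les2^{-k\eta}\min\{2^{-k},2^k|t-r|\}
 \le2^{-k\eta}|t-r|^{1/2}.
\]
Thus $\|\nabla V_k\|_\sol\les2^{-k\eta}$, and it remains to sum over $k\ge m$.
\end{proof}

We use this lemma together with the bound
\begin{equation}\label{eq:prod}
 \|\nabla V\|_\infty+\|\cL V\|_\LL+\|g\cdot\nabla V\|_{\sol^0}\les\|\nabla V\|_\sol.
\end{equation}
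It follows from Morrey's embedding, $|b|\le K+h$, and the continuity of
multiplication on $\sol$.

\subsection{The new coordinates}

By Lemma \ref{lem:corr} and \eqref{eq:prod}, there is $m_0\les1$ such that
\begin{equation}\label{eq:half}
 \|g\cdot\nabla V^m(\rho,\gamma)\|_{\sol^0}\le\tfrac12\|\rho\|_{\sol^0}
 \qquad\text{for all }m\ge m_0,\ \rho\in\sol^0.
\end{equation}
A Neumann series, applied to each component of $g$, therefore gives a vector field
$\rho_*$ with $\|\rho_*^i\|_{\sol^0}\le2\|g^i\|_{\sol^0}$ and
\begin{equation}\label{eq:fix}
 \rho_*+g\cdot\nabla U=g,\qquad\text{where }U=V^{m_0}(\rho_*,\gamma).
\end{equation}
We have $\|\nabla U\|_\sol\les2^{-m_0\eta}$ with a constant independent of $m_0$,
so we can fix $m_0\les1$ such that also $|\nabla U|\le\frac12$. Then
\[
 \Phi_t(x)=x-U(t,x)
\]
is a $C^1$-diffeomorphism of $\R^d$ for each $t$. Both $\Phi$ and $\Phi^{-1}$ are
$2$-Lipschitz in space and jointly continuous. Define $B$ and $\Sigma$ by
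\begin{equation}\label{eq:new}
\begin{aligned}
 B(t,\Phi_t(x))&=\big(b-\cL U+R^{m_0}(\rho_*,\gamma)
   +\rho_*\dot\gamma^{(m_0)}\big)(t,x),\\
 \Sigma(t,\Phi_t(x))&=\big((I-\nabla U)\sigma\big)(t,x).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:new}
The pair $(B,\Sigma)$ satisfies $(H^b)$ and $(H^\sigma)$, with a constant $K'\les1$
and the exponent $\min\{\alpha,1-\frac dp\}$.
\end{lemma}

\begin{proof}
The terms added to $b$ have $\LL$-norm $\les1$, by Lemma \ref{lem:corr},
\eqref{eq:prod}, \eqref{eq:shift} and \eqref{eq:moll}. The matrix $I-\nabla U$ is
continuous, has singular values in $[\frac12,\frac32]$, and is
$(1-\frac dp)$-H\"older in space with constant $\les1$. Composition with
$\Phi_t^{-1}$ changes $L_p$-norms and H\"older constants by bounded factors.
\end{proof}

\section{Krylov estimates and tightness}\label{sec:kry}

\subsection{Equations without a Young term}

The next result is of a classical type. It is proved in Appendix \ref{app}.

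\begin{proposition}\label{prop:ito}
Assume $(H^b)$ and $(H^\sigma)$. Let $Y$ be any weak solution of
$dY=b(Y)\,dt+\sigma(Y)\,dW$ on $[s,T]$, and let $s\le r\le t\le T$.
\begin{enumerate}[(i)]
\item For all $f\in\XX$ we have
$\E_r\int_r^t|f(Y)|\,du\les(t-r)^{\frac12+\nu}\|f\|_\XX$.
\item For each bounded Borel $\phi$ on $\R^d$ there is a bounded Borel function
$Q_{r,t}\phi$, depending only on $\phi,r,t,b,\sigma$, such that
$\E_r\phi(Y_t)=Q_{r,t}\phi(Y_r)$.
\end{enumerate}
\end{proposition}

\subsection{It\^o formulas}

We quote two inequalities. The first is the John--Nirenberg inequality, which for
processes goes back to \cite{SV}; see \cite[Proposition 2.2 and Theorem 2.3]{Le}.
If a continuous adapted process $A$ satisfies $\E_r|A_t-A_r|\le c(t-r)^\vartheta$
for all $r\le t$, then
\begin{equation}\label{eq:JN}
 \|A_t-A_r\|_{L_k(\Omega)}\le C_k\,c\,(t-r)^\vartheta
 \qquad\text{for all }1\le k<\infty.
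\end{equation}
The second is Young's inequality \cite{You}. If $\lambda\in(0,1]$, $\kappa\ge1$ and
$\lambda+\frac1\kappa>1$, then continuous paths $\xi,G$ satisfy
\begin{equation}\label{eq:Y}
 \Big|\int_s^t\xi\,dG\Big|\le C_{\lambda,\kappa,T}
 \big(\|\xi\|_\infty+\|\xi\|_{\kappa\text{-var}}\big)\|G\|_{C^\lambda}.
\end{equation}

\begin{lemma}\label{lem:young}
Let $X$ have the KY property.
\begin{enumerate}[(i)]
\item The integral $\int_s^\cdot\rho(X)\,d\gamma$ exists for every $\rho\in\sol^0$.
For some $\lambda>\frac12$ the defining limit holds in the norm
$\E\|\cdot\|_{C^\lambda}$, and in this norm the integral is a bounded linear
function of $\rho$.
\item If $Z=X-\int_s^\cdot g(X)\,d\gamma$ is a semimartingale and
$F\in C_b^\infty$, then
\[
 dF(X)=\partial_tF(X)\,dt+\nabla F(X)\,dZ
 +\tfrac12\partial^2_{ij}F(X)\,d\langle Z^i,Z^j\rangle+(g\cdot\nabla F)(X)\,d\gamma.
\]
\end{enumerate}
\end{lemma}

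\begin{proof}
(i) Take $\frac12<\lambda<\min\{\vartheta,1\}$. For smooth $\Upsilon$,
\eqref{eq:KY}, \eqref{eq:JN} and Kolmogorov's criterion give
$\E\|\int_s^\cdot\rho(X)\,d\Upsilon\|_{C^\lambda}
\le C\|\rho\|_{\sol^0}\|\Upsilon\|_{C^{\beta_0}}$.
The claim follows because smooth approximations converge in $C^{\beta_0}$.

(ii) Put $G^n=\int_s^\cdot g(X)\,d\gamma^n$ and $\tilde X^n=Z+G^n$. Along a
subsequence, $\tilde X^n-X\to0$ in $C^\lambda$ a.s. Apply It\^o's formula to
$F(\tilde X^n)$. The integrals against $dt$, $dZ$ and $d\langle Z^i,Z^j\rangle$
converge in probability by dominated convergence. The remaining term is
\[
 \int_s^t(g\cdot\nabla F)(X)\,d\gamma^n+\int_s^t\xi^n\,dG^n,
 \qquad \xi^n=\nabla F(\tilde X^n)-\nabla F(X).
\]
The first integral converges by (i), since $g\cdot\nabla F\in\sol$. For the second,
choose $2<\kappa'<\kappa$ with $\lambda+\frac1\kappa>1$. The paths of $Z$ have
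finite $\kappa'$-variation, because continuous local martingales are time-changed
Brownian motions. So, almost surely, $\xi^n$ is bounded in $\kappa'$-variation and
tends to zero uniformly. It then tends to zero in $\kappa$-variation, and the
second integral vanishes in the limit by \eqref{eq:Y}.
\end{proof}

\begin{lemma}[Change of variables]\label{lem:change}
Let $\rho\in\sol^0$ and $m\ge0$. Suppose that either
\begin{enumerate}[(a)]
\item $\gamma$ and $\Upsilon$ are smooth and $X$ is a classical solution, or
\item $\Upsilon=\gamma$ and $X$ is a weak solution with the KY property.
\end{enumerate}
Then $V=V^m(\rho,\Upsilon)$ and $R=R^m(\rho,\Upsilon)$ satisfy
\begin{equation}\label{eq:itoV}
\begin{aligned}
 dV(X)={}&\rho(X)\,d\Upsilon+(g\cdot\nabla V)(X)\,d\gamma\\
 &+\big(\cL V-R-\rho\,\dot\Upsilon^{(m)}\big)(X)\,dt+(\nabla V\sigma)(X)\,dW.
\end{aligned}
\end{equation}
In both cases $Y_t=\Phi_t(X_t)$ is a weak solution of
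\begin{equation}\label{eq:sdeY}
 dY=B(Y)\,dt+\Sigma(Y)\,dW.
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\sum_{m\le k<N}V_k\in C_b^\infty$, in the form of Lemma
\ref{lem:young}(ii) in case (b). By \eqref{eq:tele}, the result is \eqref{eq:itoV}
with partial sums in place of $V,R$ and with $d\Upsilon^{(N)}$ in place of
$d\Upsilon$. Let $N\to\infty$. By Lemma \ref{lem:corr} and \eqref{eq:prod}, the
partial sums for $V$ and $\nabla V$ converge uniformly, those for $\cL V-R$ in
$\LL$, and those for $g\cdot\nabla V$ in $\sol^0$. In particular, the left side and
the stochastic integral converge.

In case (b), the $dt$-integral converges by \eqref{eq:KY}. The two Young integrals
converge by Lemma \ref{lem:young}(i), since $(\gamma^{(N)})$ is a smooth
approximation of $\gamma$.

In case (a), the $dt$-integral converges by Proposition \ref{prop:ito}(i) for the
drift $b+g\dot\gamma$. Here the dependence of the constant on $\dot\gamma$ does no
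harm. The other two integrals converge by dominated convergence, since
$\dot\Upsilon^{(N)}\to\dot\Upsilon$ boundedly on $(0,T)$.

Finally, subtract \eqref{eq:itoV} for $V=U$ from \eqref{eq:sde}. The Young terms
cancel by \eqref{eq:fix}, and by \eqref{eq:new} what is left is \eqref{eq:sdeY}.
\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:KY}
If $\gamma$ is smooth, then every classical solution satisfies the uniform KY
estimate. In particular, the constant depends on $\gamma$ only through a bound for
$\|\gamma\|_{C^{\beta_0}}$.
\end{proposition}

\begin{proof}
Let $\delta=t-r>0$. By Lemmas \ref{lem:new} and \ref{lem:change}, Proposition
\ref{prop:ito}(i) applies to $Y=\Phi(X)$ and $f\circ\Phi^{-1}$. It gives
\begin{equation}\label{eq:kry}
 \E_r\int_r^t|f(X)|\,du\les\delta^{\frac12+\nu}\|f\|_\XX.
\end{equation}
Now fix $A\in\cF_r$ of positive probability, and put
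\[
 J(\rho,\Upsilon)=\E\Big(\Big|\int_r^t\rho(X)\,d\Upsilon\Big|\ \Big|\ A\Big),
 \qquad\Theta=\sup_{\|\rho\|_{\sol^0}\le1}J(\rho,\gamma).
\]
As $\gamma$ is smooth, $\Theta<\infty$. Let $m\ge m_0$ be the least integer with
$4^{-m}\le\delta$, so that also $\delta\les4^{-m}$. Integrate \eqref{eq:itoV} over
$[r,t]$. Up to a factor $C\|\rho\|_{\sol^0}\|\Upsilon\|_{C^{\beta_0}}$ with
$C\les1$, we have the following bounds on conditional first moments:
\begin{itemize}
\item $\delta^{\beta_0}$ for the increment of $V(X)$, by Lemma \ref{lem:corr};
\item $\delta\,4^{m(1-\beta_0)}\les\delta^{\beta_0}$ for the integral of
$\rho\,\dot\Upsilon^{(m)}$, by \eqref{eq:moll};
\item $\delta^{\frac12+\nu}$ for the integral of $\cL V-R$, by \eqref{eq:kry};
\item $\delta^{\frac12}2^{-m\eta}\le\delta^{\frac12+\frac\eta2}$ for the stochastic
integral, by It\^o's isometry.
\end{itemize}
Therefore
\[
 J(\rho,\Upsilon)\le C\delta^\theta\|\rho\|_{\sol^0}\|\Upsilon\|_{C^{\beta_0}}
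 +\Theta\,\|g\cdot\nabla V^m(\rho,\Upsilon)\|_{\sol^0}.
\]
For $\Upsilon=\gamma$, \eqref{eq:half} turns this into
$\Theta\le C\delta^\theta+\frac12\Theta$, so $\Theta\les\delta^\theta$. For general
$\Upsilon$, the same inequality, Lemma \ref{lem:corr} and \eqref{eq:prod} now give
$J(\rho,\Upsilon)\les\delta^\theta\|\rho\|_{\sol^0}\|\Upsilon\|_{C^{\beta_0}}$.
Since $A$ was arbitrary, the proof is complete.
\end{proof}

\begin{corollary}[Tightness]\label{cor:tight}
For large $n$, the processes $X^n$ of Theorem \ref{thm:main}(ii) satisfy the
uniform KY estimate with a common constant. Their laws are tight.
\end{corollary}

\begin{proof}
We have $\sigma^n\to\sigma$ uniformly, and mollification preserves $(H^b)$ and the
H\"older bound. So Assumption \ref{ass} holds uniformly for large $n$, and
Proposition \ref{prop:KY} applies. Taking $f=(|b^n|-K)^+$, $\rho=g$ and
$\Upsilon=\gamma^n$, we obtain $\E_r|X^n_t-X^n_r|\les(t-r)^{1/2}$. Tightness
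follows from \eqref{eq:JN} and Kolmogorov's criterion.
\end{proof}

\section{Martingale problem and weak solutions}\label{sec:mp}

\subsection{Equivalence of the two notions}

\begin{lemma}\label{lem:equiv}
The martingale solutions with the KY property are exactly the laws of the weak
solutions with the KY property.
\end{lemma}

\begin{proof}
Let $X$ be a weak solution with the KY property. Its law inherits \eqref{eq:KY} by
the tower property. By Lemma \ref{lem:young}, all the required integrals exist, and
$M^F$ evaluated along $X$ is the martingale $\int_s^\cdot(\nabla F\sigma)(X)\,dW$.

Conversely, consider a martingale solution with the KY property, and put
\[
 M=w-y-\int_s^\cdot b(w)\,du-\int_s^\cdot g(w)\,d\gamma.
\]
If $F\in C_c^\infty$ equals $x^i$ on a ball around $y$, then $M^F=M^i$ until $w$
leaves the ball. So $M$ is a continuous local martingale. Lemma
\ref{lem:young}(ii) now gives, for every $F\in C_c^\infty$,
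\[
 M^F-\int_s^\cdot\nabla F(w)\,dM=\frac12\int_s^\cdot\partial^2_{ij}F(w)
 \big(d\langle M^i,M^j\rangle-a^{ij}(w)\,du\big).
\]
This process is a continuous local martingale of finite variation, so it vanishes.
Taking $F=x^ix^j$ on large balls yields $d\langle M^i,M^j\rangle=a^{ij}(w)\,du$. By
L\'evy's theorem, $W=\int_s^\cdot\sigma^{-1}(w)\,dM$ is a Brownian motion, and $w$
solves \eqref{eq:sde} with this $W$.
\end{proof}

\subsection{Existence}\label{sec:ex}

With $b$ and $\sigma$ mollified, the equation for $X^n$ has bounded coefficients
which are continuous in space. It therefore has a weak solution
\cite[Section 6.1]{SV}. Together with Corollary \ref{cor:tight} and Lemma
\ref{lem:equiv}, the next result thus proves existence in Theorem
\ref{thm:main}(i) and (iii). Applied to the path $\gamma^n$, this existence
statement also provides $X^n$ when $(b^n,\sigma^n)=(b,\sigma)$.

\begin{proposition}\label{prop:ex}
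Every limit point $\bP$ of $(\bP^n)$ is a martingale solution from $(s,y)$ and
satisfies the uniform KY estimate.
\end{proposition}

\begin{proof}
Pass to a subsequence with $\bP^n\to\bP$. Fix $s\le r\le t\le T$ and a continuous
function $\chi$ of $(w_u)_{u\le r}$ with values in $[0,1]$. For $f\in C_c$,
$\rho\in\sol^0$ and smooth $\Upsilon$, both integrals in \eqref{eq:KY} are bounded
continuous functions of the path. So the uniform KY estimate, tested against
$\chi$, passes from $\bP^n$ to $\bP$. Since $\chi$ is arbitrary, the conditional
estimate holds under $\bP$, and it extends to $f\in\XX$ by duality. In particular
$\bE\int_s^T|b(w)|\,du<\infty$, and the integrals against $\gamma$ exist by Lemma
\ref{lem:young}(i).

Fix $F\in C_c^\infty$ and put
\[
 N(f,\Upsilon)=F(t,w_t)-F(r,w_r)-\int_r^tf(w)\,du
 -\int_r^t(g\cdot\nabla F)(w)\,d\Upsilon.
\]
Let $f=\partial_tF+\cL F$, and define $f^n$ in the same way from $(b^n,\sigma^n)$.
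Then $f^n\to f$ in $\XX$ by dominated convergence in time, and
$\bE^n[\chi N(f^n,\gamma^n)]=0$ by It\^o's formula. For $\tilde f\in C_c$ and fixed
$j$, the function $\chi N(\tilde f,\gamma^j)$ is bounded and continuous. Hence, by
Corollary \ref{cor:tight},
\begin{align*}
 \big|\bE[\chi N(\tilde f,\gamma^j)]\big|
 &=\lim_n\big|\bE^n\big[\chi\big(N(\tilde f,\gamma^j)-N(f^n,\gamma^n)\big)\big]\big|\\
 &\les\|\tilde f-f\|_\XX+\|g\cdot\nabla F\|_{\sol^0}\|\gamma^j-\gamma\|_{C^{\beta_0}}.
\end{align*}
Let $\tilde f\to f$ in $\XX$ and $j\to\infty$. By the first paragraph,
$N(\tilde f,\gamma^j)\to M^F_t-M^F_r$ in $L_1(\bP)$. Thus
$\bE[\chi(M^F_t-M^F_r)]=0$, and $M^F$ is a martingale.
\end{proof}

\subsection{Uniqueness and Markov property}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $Q$ be given by Proposition \ref{prop:ito}(ii) for the coefficients
$(B,\Sigma)$. For bounded Borel $\phi$, put
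$\Pi_{r,t}\phi=\big(Q_{r,t}(\phi\circ\Phi_t^{-1})\big)\circ\Phi_r$. By Lemma
\ref{lem:change}, every weak solution from $(s,y)$ with the KY property satisfies
\begin{equation}\label{eq:markov}
 \E_r\phi(X_t)=\Pi_{r,t}\phi(X_r),\qquad s\le r\le t\le T.
\end{equation}
The bounded Borel function $\Pi_{r,t}\phi$ depends neither on the solution nor on
$(s,y)$. Successive conditioning in \eqref{eq:markov} therefore determines the
finite-dimensional distributions of $X$. With Lemma \ref{lem:equiv}, this proves
uniqueness in (i) and (iii).

By Corollary \ref{cor:tight} and Proposition \ref{prop:ex}, the sequence $(\bP^n)$
is tight and its only limit point is $\bP^{s,y}$. This proves (ii).

Finally, \eqref{eq:markov} for a solution from $(r,z)$ shows that
$\Pi_{r,t}\phi(z)=\bE^{r,z}\phi(w_t)$. For bounded Borel $F$ and $0<\tau\le T-r$,
set $\mathcal Q_\tau F(r,z)=\bE^{r,z}F(r+\tau,w_{r+\tau})$. This function is then
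Borel in $z$, and \eqref{eq:markov} gives
\[
 \bE^{s,y}\big(F(r+\tau,w_{r+\tau})\,\big|\,\cB_r\big)=\mathcal Q_\tau F(r,w_r),
 \qquad r\ge s.
\]
This is (iv).
\end{proof}

\appendix
\section{Auxiliary proof}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:ito}]
By splitting $[r,t]$ and conditioning successively, we may assume that
$\delta=t-r$ is smaller than a constant $\delta_0\le1$, which will depend only on
$d,p,\alpha,K$. Norms are taken over $[r,t]\times\R^d$. Let $\mathsf p_\Gamma$ be
the centred Gaussian density with covariance $\Gamma$, and let $P_c$ be convolution
in space with $\mathsf p_{cI}$.

\emph{Step 1: Gaussian test functions.} For $\eps\ge0$ and $f\in C_c$, write
$\Gamma=\eps I+\int_u^va(u',z)\,du'$ and define
\begin{align*}
 G_\eps f(u,x)&=\int_u^t\!\!\int\mathsf p_\Gamma(x-z)f(v,z)\,dz\,dv,\\
 H_\eps f(u,x)&=\int_u^t\!\!\int
 \Big[\tfrac12\big(a^{ij}(u,x)-a^{ij}(u,z)\big)\partial^2_{ij}
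 +b(u,x)\cdot\nabla\Big]\mathsf p_\Gamma(x-z)f(v,z)\,dz\,dv.
\end{align*}
The matrix $\Gamma$ does not depend on $x$, and
$\partial_u\mathsf p_\Gamma=-\frac12a^{ij}(u,z)\partial^2_{ij}\mathsf p_\Gamma$.
So for $\eps>0$ we have $G_\eps f\in C_b^{1,2}$, $G_\eps f(t,\cdot)=0$ and
\begin{equation}\label{eq:param}
 (\partial_u+\cL)G_\eps f=-P_\eps f+H_\eps f.
\end{equation}
Put $\ell=\eps+v-u$. Since $K^{-1}\ell I\le\Gamma\le K\ell I$, we have
\[
 |x|^\kappa|\nabla^j\mathsf p_\Gamma(x)|\les\ell^{(\kappa-j)/2}\,\mathsf p_{2K\ell I}(x),
 \qquad\kappa\in\{0,\alpha\},\ j\le2.
\]
Also $\|P_c\phi\|_\infty\les c^{-d/(2p)}\|\phi\|_p$, and
$\frac d{2p}=\frac12-2\nu$. Using $|b|\le K+h$ and H\"older's inequality in time,
we obtain
\begin{equation}\label{eq:GH}
 \|G_\eps f\|_\infty\les\delta^{\frac12+\nu}\|f\|_\XX,\qquad
 |H_\eps f|\les P_\eps f_\eps+\delta^\nu\|f\|_\XX\,h,
\end{equation}
where
\[
 f_\eps(u)=\int_u^t(v-u)^{\frac\alpha2-1}P_{2K\ell-\eps}|f(v)|\,dv.
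\]
The bounded part of $b$ is included in $f_\eps$, as
$(v-u)^{-1/2}\le(v-u)^{\alpha/2-1}$. Young's convolution inequality gives
$\|f_\eps\|_\XX\les\delta^{\alpha/2}\|f\|_\XX$.

\emph{Step 2: proof of (i).} Fix $A\in\cF_r$ of positive probability and $N\ge1$.
Put
\[
 \tau=t\wedge\inf\Big\{v\ge r:\int_r^vh(Y)\,du\ge N\Big\},\qquad
 \mu(f)=\E\Big(\int_r^\tau f(Y)\,du\ \Big|\ A\Big).
\]
For $\eps>0$, let $\Theta_\eps$ be the norm of the functional
$f\mapsto\mu(P_\eps f)$ on $\XX$. It is finite because $P_\eps$ maps $L_p$
boundedly into $C_b$. It\^o's formula and \eqref{eq:param} give
$|\mu(P_\eps f)|\le2\|G_\eps f\|_\infty+\mu(|H_\eps f|)$ for $f\in C_c$. As $C_c$
is dense in $\XX$, \eqref{eq:GH} yields
\[
 \Theta_\eps\les\delta^{\frac12+\nu}+\delta^{\frac\alpha2}\Theta_\eps+\delta^\nu\mu(h).
\]
For small $\delta_0$ the middle term is absorbed by the left side. Letting
$\eps\to0$, we get
\[
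 |\mu(f)|\les\big(\delta^{\frac12+\nu}+\delta^\nu\mu(h)\big)\|f\|_\XX
\]
for $f\in C_c$, and by duality for $f\in\XX$. Take $f=h$. Since $\mu(h)\le N$, a
second absorption gives $\mu(h)\les\delta^{\frac12+\nu}$. Hence
$\mu(|f|)\les\delta^{\frac12+\nu}\|f\|_\XX$, uniformly in $A$ and $N$. As
$h\le|b|$, almost surely $\tau=t$ for large $N$, and (i) follows by monotone
convergence.

\emph{Step 3: proof of (ii).} For $f\in C_c$ and $\eps>0$, It\^o's formula and
\eqref{eq:param} give
\[
 \E_r\int_r^t(P_\eps f-H_\eps f)(Y)\,du=G_\eps f(r,Y_r).
\]
As $\eps\to0$, the functions $P_\eps f$, $H_\eps f$ and $G_\eps f$ converge
pointwise to $f$, $H_0f$ and $G_0f$. They are bounded by a multiple of
$(1+h)\|f\|_\infty$, which is integrable along $Y$ by (i). Therefore
\[
 \E_r\int_r^t(f-H_0f)(Y)\,du=G_0f(r,Y_r).
\]
By \eqref{eq:GH}, $G_0$ extends continuously from $\XX$ to the bounded Borel
functions, and $H_0$ extends to an operator on $\XX$ of norm at most $\frac12$ if
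$\delta_0$ is small. By (i), the identity then holds for all $f\in\XX$.

If $\phi\in C_c^\infty(\R^d)$, then $\cL\phi\in\XX$ and
$\E_r\phi(Y_t)=\phi(Y_r)+\E_r\int_r^t\cL\phi(Y)\,du$. So (ii) holds with
\[
 Q_{r,t}\phi=\phi+\big(G_0(I-H_0)^{-1}\cL\phi\big)(r,\cdot).
\]
The functions $\phi$ for which (ii) holds form a vector space. This space is closed
under bounded pointwise limits $\phi_n\to\phi$, since one may take for
$Q_{r,t}\phi$ a truncation of $\limsup_nQ_{r,t}\phi_n$. It therefore contains all
bounded Borel functions.
\end{proof}

\begin{thebibliography}{CDFO13}

\bibitem[BP09]{BP} R.~F. Bass and E.~Perkins.
A new technique for proving uniqueness for martingale problems.
\emph{Ast\'erisque} 327 (2009), 47--53. arXiv:0710.0860.

\bibitem[Bon81]{Bon} J.-M. Bony.
Calcul symbolique et propagation des singularit\'es pour les \'equations aux
d\'eriv\'ees partielles non lin\'eaires.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.

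\bibitem[BCLL26]{BCLL} F.~Bugini, M.~Coghi, K.~L\^e and C.~Ling.
Young parabolic PDEs and the martingale problem for Young SDEs.
arXiv:2610.26291, 2026.

\bibitem[CM22]{CM} P.-E. Chaudru de Raynal and S.~Menozzi.
Regularization effects of a noise propagating through a chain of differential
equations: an almost sharp result.
\emph{Trans. Amer. Math. Soc.} 375 (2022). arXiv:1710.03620.

\bibitem[CDFO13]{CDFO} D.~Crisan, J.~Diehl, P.~K. Friz and H.~Oberhauser.
Robust filtering: correlated noise and multidimensional observation.
\emph{Ann. Appl. Probab.} 23 (2013), 2139--2160.

\bibitem[DFP26]{DFP} J.~R. Dause, P.~K. Friz and J.~Pieper.
Bridging rough stochastic differential equations and rough semimartingales.
arXiv:2610.41664, 2026.

\bibitem[Dos77]{Dos} H.~Doss.
Liens entre \'equations diff\'erentielles stochastiques et ordinaires.
\emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

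\bibitem[F\"ol81]{Fol} H.~F\"ollmer.
Calcul d'It\^o sans probabilit\'es.
In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, 143--150.
Springer, 1981.

\bibitem[FHL21]{FHL} P.~K. Friz, A.~Hocquet and K.~L\^e.
Rough stochastic differential equations. arXiv:2106.10340, 2021.

\bibitem[GIP15]{GIP1} M.~Gubinelli, P.~Imkeller and N.~Perkowski.
Paracontrolled distributions and singular PDEs.
\emph{Forum Math. Pi} 3 (2015), e6.

\bibitem[GIP16]{GIP2} M.~Gubinelli, P.~Imkeller and N.~Perkowski.
A Fourier analytic approach to pathwise stochastic integration.
\emph{Electron. J. Probab.} 21 (2016). arXiv:1410.4006.

\bibitem[Hub26]{Hub} F.~Huber.
Systems of rough stochastic differential equations I: weak existence and
Yamada--Watanabe. arXiv:2609.25231, 2026.

\bibitem[L\^e22]{Le} K.~L\^e.
Quantitative John--Nirenberg inequality for stochastic processes of bounded mean
oscillation. arXiv:2210.15736, 2022.

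\bibitem[Men11]{Men} S.~Menozzi.
Parametrix techniques and martingale problems for some degenerate Kolmogorov
equations. \emph{Electron. Commun. Probab.} 16 (2011). arXiv:1011.1824.

\bibitem[SV79]{SV} D.~W. Stroock and S.~R.~S. Varadhan.
\emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem[Sus78]{Sus} H.~J. Sussmann.
On the gap between deterministic and stochastic ordinary differential equations.
\emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem[You36]{You} L.~C. Young.
An inequality of the H\"older type, connected with Stieltjes integration.
\emph{Acta Math.} 67 (1936), 251--282.

\bibitem[ZZ17]{ZZ} X.~Zhang and G.~Zhao.
Heat kernel and ergodicity of SDEs with distributional drifts.
arXiv:1710.10537, 2017.

\bibitem[Zvo74]{Zvo} A.~K. Zvonkin.
A transformation of the phase space of a diffusion process that removes the drift.
\emph{Math. USSR-Sb.} 22 (1974), 129--149.

\end{thebibliography}
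\end{document}
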